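\documentclass[english,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\fs}{f_{\rm sep}}

\begin{document}
\title{Exact Separability Bounds for Any Number of Qubits with Coarsely Calibrated Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Bell violation carries information about the detectors as well as the source. Once qubit detectors have produced one, separable states can fall short of the local bound on the same detectors. The size of this gap was known analytically only for two qubits and for biseparable states of three qubits. Here we determine it exactly for every number $n\ge3$ of qubits, every partition of them, and the whole Mermin-Klyshko-Svetlichny family of tests, allowing arbitrary unsharp and biased measurements. For fully separable states we prove that the worst case consists of identical projective measurements, which gives an explicit threshold and, for three qubits, a closed form. All other partitions have closed-form thresholds, which yield the optimal bounds for $k$-separability and entanglement depth. A calibration reaching any fixed fraction of the quantum maximum lowers the fully separable bound to $2^{-n/2+O(\sqrt n)}$ times the local bound, the same exponential rate as with perfectly trusted detectors.
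\end{abstract}

\maketitle

\section{Introduction}

Every entanglement test rests on some model of the measurement devices. A witness assumes that they are known exactly, and small errors can lead to false positives~\cite{Rosset,Morelli}. A Bell test assumes nothing about them, and tolerates much less noise. The difference grows with the size of the system. For the Mermin-Klyshko (MK) inequality~\cite{Mermin,BK} with orthogonal spin measurements, fully separable states stay exponentially far below the local bound~\cite{NKI,Roy}.

Several intermediate models have been studied. Seevinck and Uffink found how the quantum and separable values of the Clauser-Horne-Shimony-Holt (CHSH) operator depend on the local angles~\cite{SU}. For known measurement directions, whole correlation sets have recently been characterized for two and three qubits~\cite{Nogami,Ma}. Other works assume a bounded dimension~\cite{MG,Sun2} or a known fidelity to target measurements~\cite{Morelli,Cao}. Sun, Song and Yu~\cite{SSY} proposed to assume only that the devices act on qubits and have produced a certain Bell value on some unknown state. They obtained the resulting threshold for the CHSH test and for biseparable states in the three-qubit Mermin test. For fully separable states of three qubits their threshold is numerical. Their $n$-partite bounds concern bipartitions and require projective measurements with known angles.

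In this paper we solve their problem for all $n\ge3$ and all partitions. Two difficulties have to be overcome. First, Ref.~\cite{SSY} passes from projective to general measurements by using concavity of the threshold, and we show that concavity fails for large $n$. We replace that step by a reduction performed on each qubit separately. Second, the remaining optimization over angles and product states is not convex. We prove that its maximum is permutation symmetric, and then evaluate it. Every structure function below is attained, so it cannot be lowered without further information about the devices.

\section{Exact structure functions}

Party $j=1,\dots,n$ holds a qubit and chooses between two binary measurements. These are described by arbitrary observables $-\openone\le\hat A_j,\hat A'_j\le\openone$. Following Refs.~\cite{WW,NKI}, put
\begin{equation}
\hat Z_j=\frac{(1-i)\hat A_j+(1+i)\hat A'_j}{2},\qquad \hat Z=\bigotimes_{j=1}^n\hat Z_j .
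\end{equation}
The MK operators, normalized as in Ref.~\cite{SSY}, are given by $\hat F_n+i\hat F'_n=2\sqrt2\,e^{i\pi/4}\hat Z$. We consider the family
\begin{equation}
\hat\beta_\alpha=2\sqrt2\,\re(e^{-i\alpha}\hat Z)=\hat F_n\cos t+\hat F'_n\sin t ,
\end{equation}
where $t=\alpha+\pi/4$ and $\re$ is the Hermitian part. The relabeling $(\hat A_1,\hat A_1')\to(-\hat A_1',\hat A_1)$ multiplies $\hat Z$ by $i$, and exchanging the settings on all sides turns $\hat Z$ into $\hat Z^\dagger$. We therefore take $0\le\alpha\le\pi/4$. The MK test is $\alpha=\pi/4$. The phase $\alpha=0$ gives the Svetlichny test~\cite{Svet} for odd $n$ and Mermin's original test for even $n$. The local and quantum bounds are
\begin{equation}
L_\alpha=2\sqrt2\cos\alpha,\qquad Q=2^{(n+1)/2}.
\end{equation}

The same observables are used twice: first in a calibration with a phase $\alpha_0\in[0,\pi/4]$, and then in a test with phase $\alpha$. The two phases may differ.

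\textbf{Definition.} \emph{Observables are calibrated at $\beta$ if $\langle\hat\beta_{\alpha_0}\rangle_\rho=\beta$ for some state $\rho$. The structure function $f_{\mathcal C}(\beta)$ of a class $\mathcal C$ of states is the maximum of $\langle\hat\beta_\alpha\rangle_\varrho$ over all $\varrho\in\mathcal C$ and all qubit observables calibrated at $\beta$.}

A test value above $f_{\mathcal C}(\beta)$ certifies that the tested state lies outside $\mathcal C$. For $\beta>L_{\alpha_0}$ the devices are the nonlocal-correlation-generating measurements of Ref.~\cite{SSY}.

Our starting point is that one number per party controls both stages. Define $\gamma_j\in[0,\pi/4]$ by
\begin{equation}
\kappa_j\equiv\tfrac12\big\|[\hat A_j,\hat A'_j]\big\|=\sin2\gamma_j .
\end{equation}
Let $E_j\subset\mathbb C$ be the filled ellipse whose boundary is
\begin{equation}
z(\gamma_j,\phi)=\cos\gamma_j\cos\phi+i\sin\gamma_j\sin\phi .
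\end{equation}

\begin{Lemma}\label{red}
For arbitrary qubit observables the following hold.

i) $\|\hat\beta_{\alpha_0}\|^2\le V$, where
\begin{align}
V=2\Big[&\prod_j(1+\kappa_j)+\prod_j(1-\kappa_j)\nonumber\\
&+2\cos2\alpha_0\prod_j\sqrt{1-\kappa_j^2}\,\Big].\label{V}
\end{align}

ii) In every state, $\langle\hat Z_j\rangle\in\conv(E_j\cup iE_j)$.

The projective measurements $\cos\gamma_j\,\sigma_x\mp\sin\gamma_j\,\sigma_y$ reach the Bell value $\sqrt V$ and every point $z(\gamma_j,\phi)$.
\end{Lemma}

The proof is in A.1. For projective measurements, part i) is contained in Ref.~\cite{SSY}, and commutator bounds on MK operators go back to Refs.~\cite{WW,Kan}. The point of the lemma is that the same $\kappa_j$ also confines the product states of an unsharp or biased device.

\subsection{Fully separable states}

Our main result gives the structure function $\fs$ of the fully separable states.

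\begin{Theorem}\label{main}
Let $n\ge3$ and $L_{\alpha_0}\le\beta\le Q$. There is a unique $\kappa\in[0,1]$ with
\begin{equation}
\frac{\beta^2}{2}=(1+\kappa)^n+(1-\kappa)^n+2\cos2\alpha_0\,(1-\kappa^2)^{n/2},\label{kap}
\end{equation}
and a unique pair $m\in[0,1]$, $\psi\in[0,\alpha/n]$ with
\begin{align}
\sin2\psi&=m^2\sin[2\alpha-2(n-1)\psi],\label{psi}\\
\kappa&=\frac{2m\cos(\alpha-n\psi)}{1+m^2}.\label{km}
\end{align}
In terms of this pair,
\begin{equation}
\fs(\beta)=\frac{2\sqrt2\,\cos(\alpha-n\psi)}{(1+m^2)^{n/2}}.\label{fsep}
\end{equation}
The value is attained when every party measures two spin directions at the angle $\arcsin\kappa$. It decreases strictly from $L_\alpha$ at $\beta=L_{\alpha_0}$ to $2^{(3-n)/2}$ at $\beta=Q$.
\end{Theorem}

Thus the calibration is worth exactly as much as knowing that all parties measure projectively at the angle $\arcsin\kappa$. Any violation, however small, moves the threshold below the local bound.

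The proof is in A.2 and A.3. Lemma~\ref{red} reduces the problem to an optimization over $2n$ angles. Stationarity with respect to the state then leaves one positive number $m_j$ for each party. If these numbers are not all equal, the angles of the two parties with the largest and smallest $m_j$ can be changed so as to raise the calibration value and the test value together. Hence they are equal at the maximum.

For the MK test, Eqs.~(\ref{psi})--(\ref{fsep}) form an explicit curve with parameter $\theta=2\psi\in[0,\pi/2n]$:
\begin{align}
m^2&=\frac{\sin\theta}{\cos(n-1)\theta},\qquad
\kappa^2=\frac{2m^2(1+\sin n\theta)}{(1+m^2)^2},\nonumber\\
\fs^2&=\frac{4(1+\sin n\theta)}{(1+m^2)^{n}}.\label{MK}
\end{align}
Setting $n=2$ and $\alpha_0=\pi/4$ in these formulas gives $(\beta+\sqrt{8-\beta^2})/2$, which is the CHSH threshold of Ref.~\cite{SSY}. For $\alpha=0$ one has $\psi=0$ and
\begin{equation}
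\fs=2\sqrt2\,\bigg(\frac{1+\sqrt{1-\kappa^2}}{2}\bigg)^{n/2}.\label{Sv}
\end{equation}

\subsection{Tripartite Bell tests}

For three qubits the parameters can be eliminated (see A.4). This gives closed forms for the two fully separable thresholds that Ref.~\cite{SSY} presents as plots.

\begin{Corollary}\label{three}
For the three-qubit Mermin test, $\alpha_0=\alpha=\pi/4$, and $2\le\beta\le4$,
\begin{align}
\fs(\beta)&=\frac{2(1-2x^2)^{3/2}}{(1-x)\sqrt{1+2x}},\label{f111}\\
x&=\frac{\sqrt{\beta^2+20}}{6}\sin\Big[\frac13\arcsin\frac{18(\beta^2-4)}{(\beta^2+20)^{3/2}}\Big].\nonumber
\end{align}
For the Svetlichny operator $(\hat F_3+\hat F'_3)/\sqrt2$, that is $\alpha_0=\alpha=0$, and $2\sqrt2\le\beta\le4$,
\begin{equation}
\fs(\beta)=8\cos^3\Big[\tfrac13\arccos(-\beta/4)\Big].\label{fsv}
\end{equation}
\end{Corollary}

For example, a Mermin calibration $\beta=\sqrt{11}\approx3.32$ has $x=1/4$. Any later Mermin value above $\sqrt{343/108}\approx1.78$ then certifies entanglement.

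\subsection{Partially entangled states}

Let $\mathcal P$ be a partition of the parties into $k<n$ blocks, of which $\ell$ are single qubits. Its class consists of the mixtures of states that factorize over the blocks. Write $u=\beta/Q\in(0,1]$. Define $g_0=1$ and, for $\ell\ge1$,
\begin{equation}
g_\ell(u)=\begin{cases}\big(u^{1/\ell}+\sqrt{1-u^{2/\ell}}\,\big)^{\ell},&u\ge2^{-\ell/2},\\[2pt]
2^{\ell/2},&u\le2^{-\ell/2}.\end{cases}
\end{equation}

\begin{Theorem}\label{part}
For all phases $\alpha_0$ and $\alpha$,
\begin{equation}
f_{\mathcal P}(\beta)=2^{1-k}\,Q\,g_\ell(u).\label{fP}
\end{equation}
The same number bounds $(\langle\hat F_n\rangle^2+\langle\hat F'_n\rangle^2)^{1/2}$. It remains valid if the parties in blocks of size at least two have any finite dimension.
\end{Theorem}

The proof is in A.5. Nagata, Koashi and Imoto~\cite{NKI} found the two ends of this curve: $g_\ell=2^{\ell/2}$ for unknown observables and $g_\ell=1$ for anticommuting ones. That only single-qubit blocks are sensitive to misalignment was observed, for bipartitions and in a different model, in Ref.~\cite{Cao}.

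A state is $k$-separable if it is a mixture of products over partitions with $k$ blocks. It has entanglement depth at most $d$ if it is a mixture of products over partitions with blocks of size at most $d$.

\begin{Corollary}\label{depth}
For $2\le k<n$ and $2\le d<n$,
\begin{align}
f_{k\text{-}{\rm sep}}&=2^{1-k}Q\,g_{k-1}(u),\\
f_{{\rm depth}\le d}&=2^{1-\lceil n/d\rceil}Q\times
\begin{cases}g_1(u),&n\equiv1\ ({\rm mod}\ d),\\1,&\text{otherwise}.\end{cases}
\end{align}
\end{Corollary}

In particular, for $\beta\ge Q/\sqrt2$, genuine $n$-partite entanglement is certified by any value above
\begin{equation}
\tfrac12\Big(\beta+\sqrt{2^{n+1}-\beta^2}\Big).
\end{equation}
Theorem 2 of Ref.~\cite{SSY} is the case $n=3$. The corollary also shows a limitation. For $2\le d<n$, calibration can improve the device-independent MK depth bounds~\cite{NKI,Liang} only when $d$ divides $n-1$.

\section{Detection with many qubits}

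The growth of the gap with $n$ follows from Theorem~\ref{main} (see Appendix B).

\begin{Theorem}\label{large}
For $n\ge3$ and $L_{\alpha_0}\le\beta\le Q$,
\begin{equation}
g_n(u)\cos\alpha\le\frac{\fs(\beta)}{2^{(3-n)/2}}\le g_n(u/2)\le e^{\sqrt{2n\ln(2/u)}}.\label{asym}
\end{equation}
\end{Theorem}

For fixed $u$ the threshold is therefore $2^{-n/2+O(\sqrt n)}$. The exponential rate of ideal orthogonal measurements~\cite{NKI,Roy} survives whenever $u=e^{-o(n)}$. If instead each qubit costs a constant factor, $u=\lambda^n$ with $1/\sqrt2<\lambda\le1$, then
\begin{equation}
\lim_{n\to\infty}\fs^{1/n}=\frac{\lambda+\sqrt{1-\lambda^2}}{\sqrt2}<1 .
\end{equation}
So an exponentially large violation always gives an exponentially small threshold.

As an application, take traceless observables, calibrate them in the MK test with a Greenberger-Horne-Zeilinger (GHZ) state at fixed $u$, and mix that state with white noise at visibility $v$. A Bell violation requires $v>2^{(1-n)/2}/u$. The calibrated test succeeds as soon as
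\begin{equation}
v>2^{1-n}u^{-1}e^{\sqrt{2n\ln(2/u)}}=2^{-n+O(\sqrt n)} .
\end{equation}
No method can have a better exponential rate, since the state is fully separable for $v\le1/(1+2^{n-1})$~\cite{DC}.

Theorem~\ref{large} also shows why a concavity argument cannot give these results. In the MK test, a concave function lying above $\fs$ is at least $2$ at $\beta=2$ and positive at $\beta=Q$. It therefore exceeds $1$ at $\beta=Q/2$, whereas $\fs(Q/2)$ is exponentially small.

\section*{Discussion and Conclusion}

We have found the exact trade-off between a calibration value and the largest test value of separable states, for every partition of $n\ge3$ qubits and every operator $\hat F_n\cos t+\hat F'_n\sin t$. Unsharpness and bias never raise the threshold above its value for projective measurements.

The model, taken from Ref.~\cite{SSY}, has two assumptions, and both are needed. The first is the dimension. If each party has a third level on which both observables equal $+1$, the same devices give $Q$ on a GHZ state and $L_\alpha$ on a product state. The second is that the devices are described by fixed local observables. With a shared random bit they could switch together between ideal and deterministic behavior, giving MK values $\beta>Q/2$ in the calibration and more than $1$ on a product state. If the shared variable has the same distribution in both stages, Jensen's inequality shows that the concave envelope of the structure function is still a valid threshold.

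Our thresholds are optimal for tests based on the two Bell values. We have not determined what more can be gained from the full statistics of the two stages.

\onecolumngrid

\section*{A. Derivation of the structure functions}

\subsection*{A.1. General measurements: proof of Lemma~\ref{red}}

Put $\hat K_j=\frac i2[\hat A_j,\hat A'_j]$ and $\hat J_j=\frac12\{\hat A_j,\hat A'_j\}$. For all observables,
\begin{equation}
\hat Z_j^\dagger\hat Z_j=\tfrac12(\hat A_j^2+\hat A_j'^2)+\hat K_j,\qquad
\hat Z_j\hat Z_j^\dagger=\tfrac12(\hat A_j^2+\hat A_j'^2)-\hat K_j .\label{ZZ}
\end{equation}

\emph{Extremal observables.} Suppose that each observable is $\pm\openone$ or $\vec a\cdot\vec\sigma$ with $|\vec a|=1$. Then $\hat Z_j^2=\hat J_j$ and $\|\hat J_j\|=\sqrt{1-\kappa_j^2}$. The latter also holds when an observable is $\pm\openone$, since then $\kappa_j=0$ and $\|\hat J_j\|=1$. We obtain
\[
\hat\beta_{\alpha_0}^2=2\Big[\bigotimes_j(\openone+\hat K_j)+\bigotimes_j(\openone-\hat K_j)+2\cos2\alpha_0\bigotimes_j\hat J_j\Big],\qquad
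\big[\re(e^{-i\nu}\hat Z_j)\big]^2=\frac{\openone+\hat J_j\cos2\nu}{2}.
\]
The first two tensor products add up to twice the sum of $\bigotimes_{j\in T}\hat K_j$ over the sets $T$ of even size. The triangle inequality thus gives
\begin{equation}
\|\hat\beta_{\alpha_0}\|^2\le V,\qquad
\|\re(e^{-i\nu}\hat Z_j)\|^2\le\frac{1+|\cos2\nu|\sqrt{1-\kappa_j^2}}{2}.\label{two}
\end{equation}

\emph{General observables.} We use the decomposition of Ref.~\cite{SSY}. Write $\hat A=b\openone+r\,\vec a\cdot\vec\sigma$ with $|\vec a|=1$, $r\ge0$ and $|b|+r\le1$. This is the mean of a random observable equal to $\vec a\cdot\vec\sigma$ with probability $r$ and to $\pm\openone$ with probability $(1-r\pm b)/2$. Draw all $2n$ observables independently, and let $\tilde\kappa_j$ be the resulting random value of $\kappa_j$. The $\tilde\kappa_j$ are independent, and
\[
\mathbb E\,\tilde\kappa_j=r_jr'_j\,|\vec a_j\times\vec a'_j|=\kappa_j,\qquad
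\mathbb E\sqrt{1-\tilde\kappa_j^2}\le\sqrt{1-\kappa_j^2}.
\]
The operators in Eq.~(\ref{two}) are the means of their random versions, and the squared norm is convex. Since $\cos2\alpha_0\ge0$, the mean of each right-hand side is at most its value at $(\kappa_1,\dots,\kappa_n)$. Hence Eq.~(\ref{two}) holds in general, which proves i).

The support functions of $E_j$ and $iE_j$ in the direction $e^{i\nu}$ are $[(1\pm\cos2\gamma_j\cos2\nu)/2]^{1/2}$. The second bound in Eq.~(\ref{two}) is the square of the larger one, which proves ii).

\emph{Attainment.} For $\hat A_j,\hat A'_j=\cos\gamma_j\,\sigma_x\mp\sin\gamma_j\,\sigma_y$ we have $\hat Z_j=\sqrt{1+\kappa_j}\,|0\rangle\langle1|+\sqrt{1-\kappa_j}\,|1\rangle\langle0|$. On a set $B$ of parties, the state $(|0\cdots0\rangle+e^{i\phi}|1\cdots1\rangle)/\sqrt2$ gives
\begin{equation}
\Big\langle\bigotimes_{j\in B}\hat Z_j\Big\rangle=\frac{e^{i\phi}}2\prod_{j\in B}\sqrt{1+\kappa_j}+\frac{e^{-i\phi}}2\prod_{j\in B}\sqrt{1-\kappa_j}.\label{ghz}
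\end{equation}
For one party this is $z(\gamma_j,\phi)$. For all $n$ parties, the maximum of $\langle\hat\beta_{\alpha_0}\rangle$ over $\phi$ is $\sqrt V$. Adding white noise gives every value in $[0,\sqrt V]$. \qed

\subsection*{A.2. Reduction to an optimization over angles}

For $\bm\gamma\in[0,\pi/4]^n$ and real $\bm\phi$ define
\[
S(\bm\gamma,\bm\phi)=\re\Big[e^{-i\alpha}\prod_jz(\gamma_j,\phi_j)\Big].
\]

\begin{Lemma}\label{normal}
Fix $\bm\gamma$. The maximum of $\re(e^{-i\alpha}\prod_jz_j)$ over $z_j\in\conv(E_j\cup iE_j)$ is attained at nonzero points $z_j=z(\gamma_j,\phi_j)$ whose arguments $\psi_j$ obey $\psi_j\ge0$ and $\sum_j\psi_j\le\alpha$. If $\gamma_j=0$, one can take $\phi_j=0$.
\end{Lemma}

\begin{proof}
The maximum is positive, as the choice $z_j=\cos\gamma_j$ shows. The function is real-linear in each $z_j$, and $E_j=-E_j$. We may therefore assume $z_j=i^{h_j}y_j$ with integers $h_j$, $0\ne y_j\in E_j$ and $|\arg y_j|\le\pi/2$. Let $\tau\in[0,1]$ be the largest number for which the angles $\psi_j=\tau|\arg y_j|$ have sum at most $\alpha$.

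Since $\alpha\le\pi/4$, the number $\frac\pi2\sum_jh_j-\alpha$ is at distance at least $\alpha$ from $2\pi\mathbb Z$. So the argument of $e^{-i\alpha}\prod_jz_j$ is at distance at least $\max\{0,\alpha-\sum_j|\arg y_j|\}=\alpha-\sum_j\psi_j$ from $2\pi\mathbb Z$. Replacing each $z_j$ by $|y_j|e^{i\psi_j}$ therefore does not lower the value. The new point lies in $E_j$, because neither reflection in the major axis nor rotation toward that axis takes a point out of an ellipse. Finally, moving each point outward along its ray to the last point of $E_j$ does not lower the value.
\end{proof}

We regard $V$ in Eq.~(\ref{V}) as a smooth function of $\bm\gamma$, with $\kappa_j=\sin2\gamma_j$ and $\sqrt{1-\kappa_j^2}=\cos2\gamma_j$. By convexity it suffices to consider product states, so Lemmas~\ref{red} and \ref{normal} give the exact formula
\begin{equation}
\fs(\beta)=2\sqrt2\,\max\{S(\bm\gamma,\bm\phi):\ \bm\gamma\in[0,\pi/4]^n,\ V(\bm\gamma)\ge\beta^2\}.\label{opt}
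\end{equation}

\subsection*{A.3. Symmetry of the optimum: proof of Theorem~\ref{main}}

Until Step 6 we assume $\alpha<\pi/4$ and $L_{\alpha_0}<\beta<Q$. Fix a maximizer of Eq.~(\ref{opt}). We repeatedly use one observation: at a maximizer, no direction that keeps $\bm\gamma$ in $[0,\pi/4]^n$ can give positive derivatives to both $S$ and $V$. Below, $\bm e_j$ denotes the direction of increasing $\gamma_j$, and $\varepsilon>0$ is small.

\subsubsection*{Step 1: no angle equals $\pi/4$}

Suppose $\gamma_1=\pi/4$. We always have $S\le\prod_j\cos\gamma_j$, and now equality holds at $\bm\phi=(\alpha,0,\dots,0)$. So this point is also a maximizer. There,
\[
\frac{\partial S}{\partial\gamma_1}=-\frac{\cos2\alpha}{\sqrt2}\prod_{j>1}\cos\gamma_j<0,\qquad
\frac{\partial V}{\partial\gamma_1}=-8\cos2\alpha_0\prod_{j>1}\cos2\gamma_j\le0 .
\]
If $V>\beta^2$, lowering $\gamma_1$ slightly improves $S$ and keeps the constraint. Otherwise $V<Q^2$, so $\gamma_l<\pi/4$ for some $l$, and $\partial V/\partial\gamma_l=4\cos2\gamma_l\prod_{j\ne l}(1+\kappa_j)>0$. Then $-\bm e_1+\varepsilon\bm e_l$ increases both functions. Both cases are contradictions.

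\subsubsection*{Step 2: stationarity with respect to the state}

Choose $\bm\phi$ as in Lemma~\ref{normal}, and put
\[
\eta=\alpha-\sum_j\psi_j\in[0,\alpha],\qquad \theta_j=2\psi_j,\qquad c=\cos\eta,\qquad s=\sin\eta,\qquad C=\cos2\eta .
\]
For each $j$ with $\gamma_j>0$, define $\xi_j>0$ by $\tanh\xi_j=\kappa_j$, or equivalently $\tanh(\xi_j/2)=\tan\gamma_j$. With $\zeta_j=\xi_j/2+i\phi_j$ and $\mu_j=\tanh\zeta_j$,
\[
z_j=\frac{\cosh\zeta_j}{\sqrt{\cosh\xi_j}},\qquad
\frac{\partial\ln z_j}{\partial\phi_j}=i\mu_j,\qquad
\frac{\partial\ln z_j}{\partial\xi_j}=\frac{\mu_j-\kappa_j}{2},\qquad
d\ln S=\frac1c\re\Big[e^{-i\eta}\sum_jd\ln z_j\Big].
\]
Put $N_j=|\cosh\zeta_j|^{-2}$. The addition formulas give $1+|\mu_j|^2=N_j\cosh\xi_j$, $2\re\mu_j=N_j\sinh\xi_j>0$ and $1-\mu_j^2=N_je^{-i\theta_j}$. The condition $\partial S/\partial\phi_j=0$ says that $e^{-i\eta}\mu_j$ is real. Hence $\mu_j=m_je^{i\eta}$ with $m_j>0$, and
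\begin{equation}
N_j\cosh\xi_j=1+m_j^2,\qquad N_j\sinh\xi_j=2cm_j,\qquad N_je^{-i\theta_j}=1-m_j^2e^{2i\eta}.\label{id}
\end{equation}
It follows that
\begin{equation}
\kappa_j=\frac{2cm_j}{1+m_j^2},\qquad |z_j|^2=\frac1{1+m_j^2},\qquad
\sin\theta_j=s\,m_j\sinh\xi_j,\qquad C-m_j^2=N_j\cos(2\eta+\theta_j)>0 .\label{id2}
\end{equation}
The last sign holds because $0\le2\eta+\theta_j\le2\alpha<\pi/2$. Therefore
\begin{equation}
\frac{\partial\ln S}{\partial\xi_j}=\frac{m_j-c\kappa_j}{2c}=-\frac{m_j(C-m_j^2)}{2c(1+m_j^2)}<0 .\label{dS}
\end{equation}
Since $V(\bm 0)=L_{\alpha_0}^2<\beta^2$, some $\gamma_l$ is positive. By Eq.~(\ref{dS}) lowering it raises $S$, so the constraint is active: $V=\beta^2$.

\subsubsection*{Step 3: no angle equals $0$}

Suppose $\gamma_1=0$, so that $\phi_1=0$, and let $\gamma_l>0$. Then $\partial S/\partial\gamma_1=0$, while
\[
\frac{\partial V}{\partial\gamma_1}=4\Big[\prod_{j>1}(1+\kappa_j)-\prod_{j>1}(1-\kappa_j)\Big]>0 .
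\]
By Eq.~(\ref{dS}), the direction $\bm e_1-\varepsilon\bm e_l$ increases both functions, a contradiction.

\subsubsection*{Step 4: all $m_j$ are equal}

All angles are now interior. With $\Xi=\sum_j\xi_j$ we have $V=4(\cosh\Xi+\cos2\alpha_0)/\prod_j\cosh\xi_j$, so
\begin{equation}
\frac{\partial\ln V}{\partial\xi_j}=R-\kappa_j=\frac{R(1+m_j^2)-2cm_j}{1+m_j^2},\qquad
R=\frac{\sinh\Xi}{\cosh\Xi+\cos2\alpha_0}\in\Big[\tanh\frac\Xi2,\ \tanh\Xi\Big].\label{dV}
\end{equation}
Label the parties so that $m_1$ is the largest and $m_2$ the smallest of the $m_j$, and suppose $m_1>m_2$. We show that the Jacobian of $(\ln S,\ln V)$ with respect to $(\xi_1,\xi_2)$ is invertible. Some direction then increases both functions, which is a contradiction.

Put $p=m_1m_2$ and $q=m_1+m_2$. By Eqs.~(\ref{dS}) and (\ref{dV}), the determinant is a nonzero multiple of
\[
m_1(C-m_1^2)\big[R(1+m_2^2)-2cm_2\big]-m_2(C-m_2^2)\big[R(1+m_1^2)-2cm_1\big]=(m_1-m_2)\,G(R),
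\]
where
\[
G(R)=R\big[(C+p)(1-p)-q^2\big]+2cpq .
\]
The function $G$ is affine and $G(0)>0$. It is therefore enough to prove $G(\tanh\Xi)>0$.

Let $N=N_1N_2$, $X=\xi_1+\xi_2$ and $Y=\sum_{j\ge3}\xi_j$. Here $Y>0$ because $n\ge3$. Let also
\[
\Theta=\frac\pi2-2\eta-\theta_1-\theta_2=\frac\pi2-2\alpha+\sum_{j\ge3}\theta_j\in\Big(0,\frac\pi2\Big].
\]
Equation~(\ref{id}) gives
\begin{align*}
N\cosh X&=(1+m_1^2)(1+m_2^2)+4c^2p=1+p^2+q^2+2Cp,\\
N\sinh X&=2cq(1+p),\\
N\sin\Theta&=\re\big[e^{-2i\eta}(1-m_1^2e^{2i\eta})(1-m_2^2e^{2i\eta})\big]=C(1+p^2)-q^2+2p .
\end{align*}
Hence $N(\sin\Theta-p\cosh X)=(1+p)[(C+p)(1-p)-q^2]$, and
\begin{equation}
(1+p)\,G(\tanh\Xi)=N\big[(\sin\Theta-p\cosh X)\tanh\Xi+p\sinh X\big]
=\frac{N}{\cosh\Xi}\big[\sin\Theta\sinh\Xi-p\sinh Y\big].\label{G}
\end{equation}

It remains to show that the last bracket is positive. Since $m_2$ is the smallest $m_j$, Eq.~(\ref{id2}) gives
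\[
\Theta\ge\sum_{j\ge3}\sin\theta_j\ge s\,m_2\sum_{j\ge3}\sinh\xi_j\ge s\,m_2Y\ge s\,m_2\tanh Y .
\]
Together with $\Theta\cos\Theta\le\sin\Theta$, this yields $s\cos\Theta\le m_2^{-1}\sin\Theta\coth Y$. Since $m_1\ge m_2$, Eq.~(\ref{id2}) also gives $\sin\theta_1+\sin\theta_2\le s\,m_1\sinh X$. Therefore
\begin{align*}
m_1^2<C=\sin(\Theta+\theta_1+\theta_2)&\le\sin\Theta+(\sin\theta_1+\sin\theta_2)\cos\Theta\\
&\le\sin\Theta\Big(1+\frac{m_1}{m_2}\sinh X\coth Y\Big)\\
&\le\frac{m_1}{m_2}\sin\Theta\,(\cosh X+\sinh X\coth Y)=\frac{m_1}{m_2}\,\frac{\sin\Theta\sinh\Xi}{\sinh Y}.
\end{align*}
This says that $p\sinh Y<\sin\Theta\sinh\Xi$, so Eq.~(\ref{G}) is positive. Thus all $m_j$ have a common value $m$.

\subsubsection*{Step 5: the value}

By Eqs.~(\ref{id}) and (\ref{id2}), all $\kappa_j$ have a common value $\kappa$, all $\psi_j$ have a common value $\psi\in[0,\alpha/n]$, and $m<1$. In particular $\eta=\alpha-n\psi$. The condition $V=\beta^2$ is Eq.~(\ref{kap}). Multiplying the last identity in Eq.~(\ref{id}) by $e^{i\theta_j}$ and taking the imaginary part gives Eq.~(\ref{psi}). The first two identities in Eq.~(\ref{id2}) give Eq.~(\ref{km}) and $S=c\,(1+m^2)^{-n/2}$, which is Eq.~(\ref{fsep}).

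\subsubsection*{Step 6: uniqueness, endpoints and monotonicity}

Now allow all $\alpha\in[0,\pi/4]$. On the diagonal $\xi_j=\xi>0$, Eq.~(\ref{dV}) gives $R\ge\tanh(n\xi/2)>\kappa$. So $\sqrt V$ increases strictly from $L_{\alpha_0}$ to $Q$ as $\kappa$ goes from $0$ to $1$, and Eq.~(\ref{kap}) has exactly one solution.

For $m\in[0,1]$, the left side of Eq.~(\ref{psi}) minus the right side is strictly increasing in $\psi\in[0,\alpha/n]$ and nonincreasing in $m$. It is nonpositive at $\psi=0$ and nonnegative at $\psi=\alpha/n$. It thus has a unique zero $\psi(m)$, which is continuous and nondecreasing, with $\psi(0)=0$ and $\psi(1)=\alpha/n$. The right side of Eq.~(\ref{km}) then increases strictly from $0$ to $1$. Hence $(m,\psi)$ is unique, and by compactness it depends continuously on $(\kappa,\alpha)$.

The maximum in Eq.~(\ref{opt}) is continuous in $\alpha$, and so is the maximum over $\bm\phi$ at fixed $\bm\gamma$. The formula and its attainment therefore extend to $\alpha=\pi/4$. At $\beta=L_{\alpha_0}$, the choice $\bm\gamma=\bm\phi=\bm 0$ attains the local bound $L_\alpha$. At $\beta=Q$, Eq.~(\ref{opt}) gives $\fs(Q)\le\lim_{\beta\uparrow Q}\fs(\beta)=2^{(3-n)/2}$, which is attained by $\gamma_j=\pi/4$ and $\phi_j=\alpha/n$.

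For $\alpha=0$, strict decrease is clear from Eq.~(\ref{Sv}). For $\alpha>0$, use the parameter $\theta=2\psi$ and put $\omega=2\alpha-(n-1)\theta$. Then $m^2=\sin\theta/\sin\omega$ increases strictly with $\theta$, and so does $\beta$. Since $\eta=(\omega-\theta)/2$, we have $\tan\eta=(\cos\theta-\cos\omega)/(\sin\theta+\sin\omega)$. For $\theta>0$ this gives
\[
\frac{d\ln\fs}{d\theta}=\frac n2\Big[\tan\eta-\frac{d\ln(1+m^2)}{d\theta}\Big]
=-\frac n2\,\frac{[1+(n-1)m^2]\cos\omega}{\sin\theta+\sin\omega}<0 .
\]
This completes the proof of Theorem~\ref{main}. \qed

\subsection*{A.4. Three qubits: proof of Corollary~\ref{three}}

In Eq.~(\ref{MK}) put $n=3$ and $x=\sin\theta\in[0,1/2]$. Then
\[
m^2=\frac{x}{1-2x^2},\qquad 1+m^2=\frac{(1-x)(1+2x)}{1-2x^2},\qquad 1+\sin3\theta=(1-x)(1+2x)^2 .
\]
This gives Eq.~(\ref{f111}) and $\kappa^2=2x(1-2x^2)/(1-x)$. So $x$ solves $4x^3-(2+\kappa^2)x+\kappa^2=0$, where $\kappa^2=(\beta^2-4)/12$ by Eq.~(\ref{kap}). Let $r=\sqrt{(2+\kappa^2)/3}=\sqrt{\beta^2+20}/6\le1$. The substitution $x=r\sin\omega$ turns the cubic into $\sin3\omega=\kappa^2/r^3$. The right side is at most $1$, by the inequality of arithmetic and geometric means. The solution with $\omega\in[0,\pi/6]$ has $x\in[0,1/2]$, and by uniqueness it is the required root.

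For $\alpha_0=\alpha=0$ and $\kappa=\sin2\gamma$, Eqs.~(\ref{kap}) and (\ref{Sv}) read $\beta=2\sqrt2(3\cos\gamma-2\cos^3\gamma)$ and $\fs=2\sqrt2\cos^3\gamma$. With $\cos\gamma=\sqrt2\cos\omega$ and $\omega\in[\pi/4,\pi/3]$, they become $\beta=-4\cos3\omega$ and $\fs=8\cos^3\omega$. This is Eq.~(\ref{fsv}). \qed

\subsection*{A.5. General partitions: proofs of Theorem~\ref{part} and Corollary~\ref{depth}}

\subsubsection*{Preparation}

Let $w(\hat X)=\max_\rho|\langle\hat X\rangle_\rho|$ be the numerical radius. It obeys the standard inequality $w(\hat X\otimes\hat Y)\le\|\hat X\|\,w(\hat Y)$. Indeed, a finite-dimensional contraction is a mixture of unitaries, and for unitary $\hat X$ the product is a direct sum of copies of $\hat Y$ multiplied by phases.

In any dimension, Eq.~(\ref{ZZ}) gives $\|\hat Z_j\|^2\le1+\kappa_j\le2$ and $\{\hat Z_j,\hat Z_j^\dagger\}\le2$. Let $\hat D=e^{i\nu}\hat Z_1\otimes\openone-\openone\otimes\hat Z_2^\dagger$. Expanding $\{\hat D,\hat D^\dagger\}\ge0$ gives $4\re(e^{i\nu}\hat Z_1\otimes\hat Z_2)\le4$ for every $\nu$, so $w(\hat Z_1\otimes\hat Z_2)\le1$. We thus recover the quadratic inequality of Refs.~\cite{Uffink,NKI}:
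\begin{equation}
w\Big(\bigotimes_{j\in B}\hat Z_j\Big)\le2^{|B|/2-1}\qquad\text{for }|B|\ge2 .\label{block}
\end{equation}

We also need the formula
\begin{equation}
g_\ell(u)=\max\Big\{\prod_{j=1}^\ell\Big(\lambda_j+\sqrt{1-\lambda_j^2}\Big):\ \frac1{\sqrt2}\le\lambda_j\le1,\ \prod_{j=1}^\ell\lambda_j\ge u\Big\}.\label{gvar}
\end{equation}
To prove it, write $\lambda=\cos\chi$ with $\chi\in[0,\pi/4]$, and regard $H=\ln(\cos\chi+\sin\chi)$ as a function of $\ln\lambda$. Its derivative is $-(1-\tan\chi)/[\tan\chi\,(1+\tan\chi)]$. This is nonpositive and decreases as $\lambda$ grows, so $H$ is concave and nonincreasing. By Jensen's inequality the maximum is attained when every $\lambda_j$ equals $\max\{u^{1/\ell},1/\sqrt2\}$.

\subsubsection*{The bound and its attainment}

Let the single-qubit blocks be $j=1,\dots,\ell$, and put $\lambda_j=\sqrt{(1+\kappa_j)/2}$. Since $k<n$, at least two other parties remain. Applying Eq.~(\ref{block}) to all of them together gives
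\[
\beta\le2\sqrt2\,w(\hat Z)\le2\sqrt2\;2^{(n-\ell)/2-1}\prod_{j\le\ell}\sqrt{1+\kappa_j}=Q\prod_{j\le\ell}\lambda_j .
\]
By Lemma~\ref{red}, $|\langle\hat Z_j\rangle|\le\cos\gamma_j=(\lambda_j+\sqrt{1-\lambda_j^2})/\sqrt2$ for $j\le\ell$. For a state that factorizes over $\mathcal P$, apply Eq.~(\ref{block}) to each of the $k-\ell$ larger blocks:
\[
2\sqrt2\,|\langle\hat Z\rangle|\le2\sqrt2\;2^{(n-\ell)/2-(k-\ell)}\prod_{j\le\ell}\cos\gamma_j
=2^{1-k}Q\prod_{j\le\ell}\Big(\lambda_j+\sqrt{1-\lambda_j^2}\Big)\le2^{1-k}Q\,g_\ell(u).
\]
The left side equals $(\langle\hat F_n\rangle^2+\langle\hat F'_n\rangle^2)^{1/2}$ and bounds $\langle\hat\beta_\alpha\rangle$. It is convex in the state, so the bound extends to mixtures. The qubit assumption was used only for $j\le\ell$.

For attainment, use the projective measurements of Lemma~\ref{red}. Take $\kappa_j=1$ in the larger blocks and the optimal $\lambda_j$ of Eq.~(\ref{gvar}) on the single qubits. Then $\sqrt V=Q\prod_{j\le\ell}\lambda_j\ge\beta$, so these measurements are calibrated at $\beta$. Give each block the state of Eq.~(\ref{ghz}), with $\phi=\alpha$ in one larger block and $\phi=0$ in all the others. The test value is Eq.~(\ref{fP}). \qed

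\subsubsection*{Mixtures over partitions}

The structure function of the mixtures over a family of partitions is the largest $f_{\mathcal P}$ in the family. Adding a variable $\lambda_j=1$ in Eq.~(\ref{gvar}), or deleting a variable, shows that $g_\ell\le g_{\ell+1}\le\sqrt2\,g_\ell$. For fixed $k<n$ the largest possible $\ell$ is $k-1$, which gives $f_{k\text{-}{\rm sep}}$.

For depth at most $d$, the finest partition can be omitted, since its states belong to every other class. Merging two single qubits into a pair multiplies Eq.~(\ref{fP}) by $2g_{\ell-2}/g_\ell\ge1$, so we may assume $\ell\le1$. Let $K=\lceil n/d\rceil$. Every allowed partition has $k\ge K$.

If $n\equiv1\pmod d$, there is a partition with $k=K$ and $\ell=1$, and it is optimal. Otherwise there is one with $k=K$ and $\ell=0$, which gives $2^{1-K}Q$. In that case $\ell=1$ forces $k\ge1+\lceil(n-1)/d\rceil=K+1$, which gives at most $2^{-K}\sqrt2\,Q$. \qed

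\section*{B. Estimates for many qubits}

We prove Theorem~\ref{large}. Let $\kappa=\sin2\gamma$ solve Eq.~(\ref{kap}), and put $\lambda=\sqrt{(1+\kappa)/2}\ge1/\sqrt2$. That equation becomes
\[
u^2=\lambda^{2n}+(1-\lambda^2)^n+2\cos2\alpha_0\,\lambda^n(1-\lambda^2)^{n/2}.
\]
Since $1-\lambda^2\le\lambda^2$, it follows that $\lambda^n\le u\le2\lambda^n$.

By Theorem~\ref{main}, $\fs$ is the maximum of $2\sqrt2\,S$ over $\bm\phi$ with all $\gamma_j=\gamma$. We have $S\le\cos^n\gamma$, and $\bm\phi=\bm 0$ gives $S=\cos\alpha\cos^n\gamma$. Using $\sqrt2\cos\gamma=\lambda+\sqrt{1-\lambda^2}$, we obtain
\[
\cos\alpha\,\big(\lambda+\sqrt{1-\lambda^2}\big)^n\le\frac{\fs}{2^{(3-n)/2}}\le\big(\lambda+\sqrt{1-\lambda^2}\big)^n .
\]
The function $\lambda+\sqrt{1-\lambda^2}$ decreases on $[1/\sqrt2,1]$, and $\max\{(u/2)^{1/n},1/\sqrt2\}\le\lambda\le u^{1/n}$. This gives the first two inequalities in Eq.~(\ref{asym}). For the last one, any $\lambda'\in[(u/2)^{1/n},1]$ obeys $1-\lambda'^2\le(2/n)\ln(2/u)$. Hence
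\[
\big(\lambda'+\sqrt{1-\lambda'^2}\big)^n\le e^{n\sqrt{1-\lambda'^2}}\le e^{\sqrt{2n\ln(2/u)}},
\]
which completes the proof. \qed

\end{document}
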